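\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[High friction limit and self--similar asymptotics]{Unconditional high friction limit and self--similar asymptotics for Navier--Stokes--Korteweg models}
\author{Claude}
\date{Autonomous unpublished manuscript}

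\begin{document}

\begin{abstract}
We consider the Navier--Stokes--Korteweg system with friction in any dimension, with capillarity proportional to $\rho^s$, $s\geq-1$, and Lam\'e coefficients comparable to $\rho^{(s+3)/2}$. We justify its relaxation to the gradient flow of the Korteweg energy for all times, for large and ill--prepared data with vacuum, and with no assumption on the limit solution. In the whole space, when capillarity dominates the pressure at low densities, the convergence is uniform on $[0,\infty)$. In that regime, for every value of the friction, the density approaches the self--similar solution of Smyth--Hill type at an algebraic rate. For $s>-1$ and a large enough pressure exponent, or no pressure, the $L^1$ rate is $t^{-1/(n(s+1)+4)}$, and it is optimal. The results hold for all weak solutions satisfying an entropy inequality for the drift velocity, and we show that such solutions exist for all finite energy data with finite mass and second moment.
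\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper deals with the diffusive behavior of the Navier--Stokes--Korteweg system with friction
\begin{equation}\label{nsk}
\left\{\begin{aligned}
&\partial_t\rho+\dive(\rho u)=0,\\
&\partial_t(\rho u)+\dive(\rho u\otimes u)+\nabla p(\rho)=2\nu\dive(\mu_L(\rho)Du)+\nu\nabla(\lambda_L(\rho)\dive u)\\
&\qquad\qquad\qquad+\rho\nabla\Big(k(\rho)\Delta\rho+\frac12k'(\rho)|\nabla\rho|^2\Big)-\xi\rho u .
\end{aligned}\right.
\end{equation}
Here $t>0$ and $x\in\Omega$, where $\Omega$ is either $\R^n$ or the unit torus $\T^n$, $n\geq1$. The constants $\nu,\xi$ are positive, and $Du$ is the symmetric part of $\nabla u$. Pressure and capillarity are given by
\begin{equation}\label{laws}
p(\rho)=a\rho^\gamma,\quad a\geq0,\ \gamma>1;\qquad k(\rho)=\alpha^2\rho^s,\quad s\geq-1,\quad \alpha=\frac{s+3}{2}.
\end{equation}
Quantum fluids correspond to $s=-1$, and constant capillarity to $s=0$. The Lam\'e coefficients are continuous functions such that, for some $c_0>0$,
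\begin{equation}\label{lame}
\mu_L(\rho)\geq c_0\rho^\alpha,\qquad \frac2n\mu_L(\rho)+\lambda_L(\rho)\geq c_0\rho^\alpha,\qquad \mu_L(\rho)+|\lambda_L(\rho)|\leq c_0^{-1}\rho^\alpha .
\end{equation}
In particular we do not impose the Bresch--Desjardins relation $\lambda_L=2(\rho\mu_L'-\mu_L)$.

For large friction, and also for large times, inertia and viscosity should become negligible. The density should then obey the gradient flow
\begin{equation}\label{gf}
\partial_t\rho=\dive\Big(\nabla p(\rho)-\rho\nabla\Big(k(\rho)\Delta\rho+\frac12k'(\rho)|\nabla\rho|^2\Big)\Big).
\end{equation}
This is the quantum drift--diffusion equation for $s=-1$, and a degenerate Cahn--Hilliard, or thin film, equation for $s=0$.

The limit $\xi\to\infty$ was justified by relative entropy in \cite{LT} for constant capillarity and $\nu=0$. Cianfarani Carnevale and Lattanzio \cite{CL} treated the laws \eqref{laws} with $\gamma\geq s+2$ and $\nu\geq0$, by means of the drift velocity formulation of \cite{BGL}; see also \cite{CG,GGSW}. These results take the weak solutions as given and require well--prepared data. They apply only as long as \eqref{gf} has a smooth solution bounded away from vacuum. This excludes fluids of finite mass in $\R^n$, and in particular spreading droplets. For inviscid quantum fluids with positive density there are recent results in \cite{Zheng}. The closest precedent of our relaxation theorem is \cite{ACLS}, where the passage from weak solutions to weak solutions, with vacuum, is obtained by compactness for the quantum Navier--Stokes system ($s=-1$, $\mu_L=\rho$, $\lambda_L=0$).

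The large time problem is classical for the Euler equations with friction, whose finite mass solutions approach the Barenblatt profile \cite{HMP,HPW}. For \eqref{gf} without pressure, the corresponding object is the self--similar solution of Smyth and Hill \cite{SH}. Its attractivity was proved in \cite{CT} for $n=1$, $s=0$, and in \cite{MMS} for $-1\leq s\leq0$ in any dimension. We are not aware of such a result for the hydrodynamic system \eqref{nsk}.

We work with weak solutions satisfying an energy and an entropy inequality (Definition \ref{def:sol}), and prove the following.
\begin{itemize}
\item As $\xi\to\infty$, any family of such solutions with bounded initial energy and second moment converges strongly, up to subsequences, to a global weak solution of \eqref{gf} (Theorem \ref{thm:limit}).
\item Let $\Omega=\R^n$, and let $\gamma>s+2+2/n$ or $a=0$. Then every such solution converges to the self--similar profile at an algebraic rate (Theorem \ref{thm:time}). If $s>-1$, and $\gamma>s+2+4/n$ or $a=0$, the rate in $L^1$ is $t^{-1/(n(s+1)+4)}$ and cannot be improved. The constants are uniform for large $\xi$, so the relaxation limit is uniform in time (Corollary \ref{cor:unif}).
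\item Such solutions exist for all data of finite mass, energy and second moment, provided $4\gamma\geq s+3$ or $a=0$ (Theorem \ref{thm:ex}). This condition always holds if $s\leq1$, and it holds in the range of the previous item.
\end{itemize}

The main point is a relative entropy inequality between a weak solution and the self--similar one (Lemma \ref{lem:rel}). It is built on the R\'enyi entropy instead of the energy, so it is insensitive to the free boundary of the profile. For the gradient flow this is the approach of \cite{CT,MMS}. Here inertia and viscosity produce errors, which we bound by the energy dissipation. The inequality in turn controls the energy, and a bootstrap gives the sharp decay of both quantities. Testing the momentum equation with a gradient of the density goes back to \cite{BDL}, and the truncation of the velocity in our existence proof is due to Lacroix-Violet and Vasseur \cite{LV}. For existence results under the Bresch--Desjardins relation we refer to \cite{AS,BVY,JP,LV}.

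The viscosity is essential in our arguments, although it may vanish together with $1/\xi$. The Euler--Korteweg system ($\nu=0$) and constant Lam\'e coefficients, both allowed in the conditional results of \cite{CL}, are not covered.

The paper is organized as follows. Section \ref{sec:formal} contains the scaling and the formal identities. In Section \ref{sec:weak} we define our solutions and prove a compactness lemma, which gives the high friction limit in Section \ref{sec:limit}. Section \ref{sec:time} is devoted to the large time behavior, and Section \ref{sec:ex} to existence.

\section{Drift velocity and formal diffusive limit}\label{sec:formal}

We write $(\nabla z)_{ij}=\partial_jz_i$, and the divergence of a matrix acts on the second index. We set $Au=\nabla u-Du$. On a torus, $|x|$ is the distance from the origin. Following \cite{BGL}, let
\[
\mu(\rho)=\rho^\alpha,\qquad \lambda=2(\rho\mu'-\mu),\qquad v=\frac{\nabla\mu(\rho)}{\rho},\qquad S=\mu\nabla v+\frac\lambda2\dive v\,\I .
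\]
Then $\rho|v|^2=k|\nabla\rho|^2$, the matrix $\nabla v$ is symmetric, and the capillary force in \eqref{nsk} equals $\dive S$. We also set $V=2\mu_LDu+\lambda_L\dive u\,\I$. From \eqref{lame} and $\lambda\geq0$ we have
\begin{equation}\label{coer}
V:\nabla u\geq c\mu|Du|^2,\qquad |V|^2\leq C\mu\,V:\nabla u,\qquad S:\nabla v\geq\mu|\nabla v|^2 .
\end{equation}

Let $\epsilon=1/\xi$, and take $\epsilon t$ and $u/\epsilon$ as new time and velocity. System \eqref{nsk} becomes
\begin{equation}\label{scaled}
\left\{\begin{aligned}
&\partial_t\rho+\dive(\rho u)=0,\\
&\epsilon^2\big(\partial_t(\rho u)+\dive(\rho u\otimes u)\big)+\nabla p+\rho u=\dive(S+\epsilon\nu V).
\end{aligned}\right.
\end{equation}
For $\epsilon=0$ we find Darcy's law $\rho u=\dive S-\nabla p$, hence \eqref{gf}. In Sections \ref{sec:limit} and \ref{sec:time} the constants will depend on $\epsilon$ and $\nu$ only through an upper bound for
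\[
\Lambda=1+\frac\epsilon\nu+\epsilon\nu\geq1+2\epsilon .
\]
The potential energy, the total energy and the second moment are
\[
\cE(\rho)=\int\Big(\frac12\rho|v|^2+h(\rho)\Big)dx,\qquad E=\frac{\epsilon^2}{2}\int\rho|u|^2dx+\cE(\rho),\qquad \Theta(\rho)=\frac12\int|x|^2\rho\,dx,
\]
where $h(\rho)=\rho\int_0^\rho p(r)r^{-2}dr$.

The next identities are valid for general functions $\mu$ and $p$. Let $\rho$ be smooth and positive, and let $\partial_t\rho+\dive(\rho w)=0$. Taking the gradient of $\partial_t\mu+\dive(\mu w)+\frac\lambda2\dive w=0$ we obtain
\begin{equation}\label{veq}
\partial_t(\rho v)+\dive(\rho v\otimes w)+\dive\Big(\mu\,{}^t\nabla w+\frac\lambda2\dive w\,\I\Big)=0 .
\end{equation}
Since $\nabla v$ is symmetric, it follows that
\begin{equation}\label{poten}
\frac{d}{dt}\cE(\rho)=\int(\nabla p-\dive S)\cdot w\,dx .
\end{equation}
For smooth solutions of \eqref{scaled} this gives $E'+\int(\rho|u|^2+\epsilon\nu V:\nabla u)dx=0$. If we test the momentum equation with $v$, and \eqref{veq} with $\epsilon^2u$, we get
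\begin{multline}\label{formal}
\epsilon^2\frac{d}{dt}\int\rho u\cdot v\,dx+\int\big((S+\epsilon\nu V):\nabla v+\rho u\cdot v\big)dx+\cP\\
=\epsilon^2\int\Big(\mu|Du|^2-\mu|Au|^2+\frac\lambda2(\dive u)^2\Big)dx,
\end{multline}
where
\[
\cP=\int\frac{p'}{\mu'}\rho|v|^2dx\geq0 .
\]
By \eqref{coer}, the right hand side of \eqref{formal} is at most $-C(\epsilon/\nu)E'$.

\section{Entropy weak solutions and compactness}\label{sec:weak}

The lemmas of this section will also be applied to regularized laws. For $\kappa\in[0,1]$ let
\begin{equation}\label{reg}
\mu^\kappa(\rho)=\rho\Big(\kappa+\frac{\rho}{1+\kappa\rho}\Big)^{\alpha-1},\qquad p^\kappa(\rho)=a\rho\Big(\frac{\rho}{1+\kappa\rho}\Big)^{\gamma-1},
\end{equation}
so that $\kappa=0$ gives back $\mu$ and $p$. All these functions satisfy
\begin{equation}\label{struct}
\mu\leq\rho\mu'\leq\alpha\mu,\qquad p\leq\rho p'\leq\gamma p,\qquad p\leq(\gamma-1)h .
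\end{equation}
In particular $\mu/\rho$ and $p/\rho$ are nondecreasing.

We say that a density $\rho\geq0$ of finite mass has \emph{drift velocity} $v$ if $\mu(\rho)\in W^{1,1}$, $\nabla\mu(\rho)=\rho v$ and $\sqrt\rho v\in L^2$. For $\kappa=0$ this is equivalent to $\rho^{\alpha-1/2}\in H^1$. In all cases $\mu/\sqrt\rho\in L^2$. Velocities and their gradients are defined on $\{\rho>0\}$ only, and expressions containing them are set equal to zero on the vacuum. A field $z$ with $\sqrt\rho z\in L^2$ \emph{has gradient} $\nabla z$ if $\sqrt\mu\nabla z\in L^2$ and
\begin{equation}\label{grad}
\nabla(\chi(\rho)z)=\chi(\rho)\nabla z+\frac{\chi'(\rho)}{\mu'(\rho)}\rho z\otimes v\qquad\text{for all }\chi\in C^1_c(0,\infty).
\end{equation}
By \emph{cutoffs} we mean functions $\phi\in C_c^1(0,\infty)$ which exhaust $(0,\infty)$, with $0\leq\phi\leq1$ and $\rho|\phi'|\leq C$. Taking $\chi=\mu\phi$ in \eqref{grad} we find
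\begin{equation}\label{product}
\nabla(\mu z)=\mu\nabla z+\rho z\otimes v .
\end{equation}
For $z=v$ and $\kappa=0$, this shows that $\dive S$ is the usual distributional form of the capillary force.

\begin{definition}\label{def:sol}
An initial datum is a pair $(\rho_0,u_0)$ with mass $M\in(0,\infty)$, finite energy $E_0$ and finite second moment $\Theta_0$. A pair $(\rho,u)$ is an \emph{entropy weak solution} of \eqref{scaled} with this datum if the following conditions hold.
\begin{enumerate}
\item[(a)] $\rho\in C([0,\infty);L^1(\Omega))$ is nonnegative and has mass $M$. For a.e.\ $t$ it has a drift velocity $v$, the fields $u$ and $v$ have gradients, and $\nabla v$ is symmetric. Moreover
\[
\cP+\int\Big(\mu|\nabla u|^2+\mu|\nabla v|^2+\frac{\rho^2}{\mu}|v|^4\Big)dx\in L^1_{loc}[0,\infty).
\]
\item[(b)] System \eqref{scaled} holds in the sense of distributions, with initial values $\rho_0$ and $\rho_0u_0$.
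\item[(c)] There is a nonincreasing function $\sE$, with $E\leq\sE\leq E_0$ a.e., such that in $\mathcal D'(0,\infty)$
\begin{gather}
\sE'+\frac{2}{\epsilon^2}\big(\sE-\cE(\rho)\big)+\epsilon\nu\int V:\nabla u\,dx\leq0,\label{energy}\\
\frac{d}{dt}\Big(\epsilon^2\int\rho u\cdot v\,dx+C_0\Lambda\sE\Big)+\int\big((S+\epsilon\nu V):\nabla v+\rho u\cdot v\big)dx+\cP\leq0 .\label{entropy}
\end{gather}
\end{enumerate}
The constant $C_0=C_0(n,\alpha,c_0)$ is fixed in Section \ref{sec:ex}.
\end{definition}

The difference $\sE-E$ accounts for a possible concentration of kinetic energy. Since $\sE\geq E$, \eqref{energy} implies the usual energy inequality
\begin{equation}\label{energy2}
E(t)+\int_0^t\!\!\int\big(\rho|u|^2+\epsilon\nu V:\nabla u\big)dxd\tau\leq E_0\qquad\text{for a.e. }t .
\end{equation}
Testing the continuity equation with truncations of $|x|^2$, we then get
\begin{equation}\label{moment}
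\Theta(\rho(t))\leq2\Theta_0+tE_0 .
\end{equation}

The first lemma is an inequality of the type introduced by Bernis \cite{Bernis}.

\begin{lemma}\label{lem:bernis}
If $v$ has a gradient and $X=\int\rho^2\mu^{-1}|v|^4dx$ is finite, then $X\leq C(n,\alpha)\int\mu|\nabla v|^2dx$.
\end{lemma}

\begin{proof}
For $\chi\in C_c^1(0,\infty)$ we have $\chi(\rho)v\in H^1\cap L^4$ and $\nabla\chi(\rho)\in L^4$. Hence $\chi(\rho)|v|^2v\in W^{1,1}$, and its divergence has zero integral. We take $\chi=\rho\phi$ and remove the cutoff by dominated convergence:
\[
\frac X\alpha\leq\int\frac{\rho}{\mu'}|v|^4dx=-\int\rho\big(|v|^2\dive v+2v\cdot\nabla v\,v\big)dx\leq(\sqrt n+2)X^{1/2}\Big(\int\mu|\nabla v|^2dx\Big)^{1/2}.\qedhere
\]
\end{proof}

In the next lemma, $\mu_j$, $p_j$, $h_j$ are given by \eqref{reg} for a convergent sequence $\kappa_j$, and are evaluated at $\rho_j$. The functions $\mu$, $p$, $h$ correspond to $\lim\kappa_j$. The domain $\Omega_j$ is either $\Omega$ or, if $\Omega=\R^n$, a torus of side $L_j\to\infty$. In the latter case we identify $\Omega_j$ with a cube centered at the origin and extend functions by zero. We write $Q=(0,T)\times\Omega$.

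\begin{lemma}\label{lem:comp}
Let $\rho_j$ have mass $M$ and solve $\partial_t\rho_j+\dive(\rho_jw_j)=0$ in $(0,T)\times\Omega_j$. Assume that
\begin{multline}\label{bounds}
\operatorname*{ess\,sup}_{t<T}\int\big(\rho_j|x|^2+\rho_j|v_j|^2+p_j\big)dx\\
+\iint\Big(\rho_j|w_j|^2+\mu_j|\nabla v_j|^2+\frac{\rho_j^2}{\mu_j}|v_j|^4+\frac{p_j'}{\mu_j'}\rho_j|v_j|^2\Big)dxdt\leq C .
\end{multline}
Then the following statements hold along a subsequence.
\begin{enumerate}
\item[(i)] $\rho_j\to\rho$ in $C([0,T];L^1(\Omega))$, and $(\mu_j,p_j,h_j)\to(\mu,p,h)$ in $L^1(Q)$. The limit has a drift velocity $v$, and $\sqrt{\rho_j}v_j\to\sqrt\rho v$ in $L^2(Q)$.
\item[(ii)] Let $z_j$ be fields with $\iint(\rho_j|z_j|^2+\mu_j|\nabla z_j|^2)\leq C$, such that $\rho_jz_j$ is precompact in $L^1(0,T;H^{-m}_{loc})$ for some $m$. Then $\rho_jz_j\to\rho z$ in $L^1(Q)$, and $z_j\to z$ a.e.\ on $\{\rho>0\}$. The field $z$ has a gradient, and $\sqrt{\mu_j}\nabla z_j\rightharpoonup\sqrt\mu\nabla z$ in $L^2(\{\rho>0\})$. This applies to $z_j=v_j$, with $z=v$.
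\item[(iii)] If in addition $b_j$ is bounded and $b_j\to b$ a.e.\ on $\{\rho>0\}$, then $b_j\mu_j\nabla z_j\rightharpoonup b\mu\nabla z$ in $L^1(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the density.} The sequence $\nabla\mu_j=\rho_jv_j$ is bounded in $L^\infty_tL^1_x$, and $\mu_j'\geq c_\eta>0$ on $[\eta,\infty)$. Hence $(\rho_j-\eta)_+$ is bounded in $L^\infty_tW^{1,1}_x$ for each $\eta>0$. By the moment bound, the $\rho_j(t)$ lie in a fixed compact subset of $L^1(\Omega)$. Since $\rho_jw_j$ is bounded in $L^2_tL^1_x$, the Arzel\`a--Ascoli theorem gives $\rho_j\to\rho$ in $C([0,T];L^1)$. We may also assume convergence a.e.

\emph{Step 2: functions of the density.} Let $q=1+1/n$. If $g$ vanishes outside a set of measure $1/2$, then $\|g\|_{L^q}\leq C\|\nabla g\|_{L^1}$, with $C$ independent of $\Omega_j$. We apply this to $(\mu_j-\mu_j(2M))_+$ and to $g_j=(p_j-p_j(2M))_+$. On $\{\rho_j>2M\}$ we have $\rho_jp_j'/\mu_j'\leq Cp_j$, so that
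\begin{equation}\label{gradg}
|\nabla g_j|\leq C\sqrt{p_j}\,\Big(\frac{p_j'}{\mu_j'}\rho_j|v_j|^2\Big)^{1/2}.
\end{equation}
Thus $\mu_j$ and $p_j$ are bounded in $L^q(\{\rho_j>2M\})$. On this set \eqref{struct} gives
\[
h_j\leq C\rho_j+p_j\log\frac{\rho_j}{2M}\leq C\rho_j+Cp_j^{(1+q)/2}.
\]
On its complement, $\mu_j+p_j+h_j\leq C\rho_j$. Therefore $\iint_F(\mu_j+p_j+h_j)$ is uniformly small whenever $\iint_F\rho_j$ is small. Vitali's theorem gives the convergence in $L^1(Q)$.

\emph{Step 3: velocities.} Let $z_j$ be as in (ii). By Step 2 we may take $z_j=v_j$. For a cutoff $\phi$, the sequence $\phi(\rho_j)\rho_jz_j$ is bounded in $L^1_tW^{1,1}_x$ by \eqref{grad}. Its distance from $\rho_jz_j$ in $L^1$ is at most $C(\iint(1-\phi(\rho_j))\rho_j)^{1/2}$. By Step 1, this can be made small uniformly in $j$. Hence the mollifications in $x$ of $\rho_jz_j$ approximate it in $L^1_{loc}$ uniformly in $j$. Each mollified sequence is precompact by assumption, and $\rho_jz_j$ is tight. So $\rho_jz_j$ converges in $L^1(Q)$ and a.e. The limit vanishes on the vacuum, and we call it $\rho z$.

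For $z_j=v_j$ we obtain $\nabla\mu=\rho v$. Moreover, for every measurable $F\subset Q$,
\[
\iint_F\rho_j|v_j|^2\leq\Big(\iint\frac{\rho_j^2}{\mu_j}|v_j|^4\Big)^{1/2}\Big(\iint_F\mu_j\Big)^{1/2}.
\]
Thus $\rho_j|v_j|^2$ is equi-integrable and tight, and it tends to zero in $L^1(\{\rho=0\})$. This completes the proof of (i).

\emph{Step 4: gradients.} We pass to the limit in \eqref{grad}. The factor $\chi(\rho_j)/\sqrt{\mu_j}$ converges boundedly. In the last term, $\sqrt{\rho_j}v_j$ converges strongly, and $\sqrt{\rho_j}z_j\rightharpoonup\sqrt\rho z$ on $\{\rho>0\}$. This identifies the weak limit of $\sqrt{\mu_j}\nabla z_j$ on $\{\rho>0\}$ and proves (ii). Finally, (iii) follows from $b_j\sqrt{\mu_j}\to b\sqrt\mu$ in $L^2(Q)$.
\end{proof}

\section{Convergence of the diffusive limit}\label{sec:limit}

The viscosity may depend on $\epsilon$ in the following theorem. A fixed $\nu>0$ is a particular case.

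\begin{theorem}\label{thm:limit}
Assume \eqref{laws} and \eqref{lame}. Let $\epsilon\to0$, with $\epsilon/\nu_\epsilon$ bounded and $\epsilon\nu_\epsilon\to0$. Let $(\rho_\epsilon,u_\epsilon)$ be entropy weak solutions of \eqref{scaled} with mass $M$, whose initial energies $E_0^\epsilon$ and second moments are bounded. Then, along a subsequence and for all $T>0$,
\begin{gather*}
\rho_\epsilon\to\bar\rho\ \text{ in }C([0,T];L^1(\Omega)),\qquad p(\rho_\epsilon)\to p(\bar\rho)\ \text{ in }L^1(Q),\\
\sqrt{\rho_\epsilon}v_\epsilon\to\sqrt{\bar\rho}\,\bar v\ \text{ in }L^2(Q),\qquad \rho_\epsilon u_\epsilon\rightharpoonup\bar\rho\bar u\ \text{ in }L^1(Q).
\end{gather*}
The limit is a global weak solution of \eqref{gf} with datum $\lim\rho_\epsilon(0)$. More precisely, $\sqrt{\mu(\bar\rho)}\nabla\bar v\in L^2(Q)$ and
\begin{equation}\label{darcy}
\partial_t\bar\rho+\dive(\bar\rho\bar u)=0,\qquad \bar\rho\bar u=\dive\bar S-\nabla p(\bar\rho)
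\end{equation}
in the sense of distributions. Moreover, for a.e.\ $t>0$,
\[
\cE(\bar\rho(t))+\int_0^t\!\!\int\bar\rho|\bar u|^2dxd\tau\leq\liminf E_0^\epsilon .
\]
\end{theorem}

\begin{proof}
We omit the index $\epsilon$. By \eqref{energy2},
\[
\epsilon^2\Big|\int\rho u\cdot v\,dx\Big|\leq\epsilon E_0,\qquad \iint_Q\rho|u||v|\leq\sqrt{2T}E_0 .
\]
By \eqref{coer}, $(S+\epsilon\nu V):\nabla v\geq\frac12\mu|\nabla v|^2-C\epsilon^2\nu^2\,V:\nabla u$. Integrating \eqref{entropy} and using Lemma \ref{lem:bernis}, we obtain
\[
\iint_Q\Big(\mu|\nabla v|^2+\frac{\rho^2}{\mu}|v|^4+\frac{p'}{\mu'}\rho|v|^2\Big)\leq C(\Lambda+\sqrt T)E_0 .
\]
Since $\Lambda$ is bounded, this estimate, \eqref{energy2} and \eqref{moment} give \eqref{bounds}. Lemma \ref{lem:comp} and a diagonal argument in $T$ yield the strong convergences, and also $S\rightharpoonup\bar S$ in $L^1(Q)$.

The sequence $\sqrt\rho u$ is bounded in $L^2(Q)$, and $\sqrt\rho$ converges strongly. Hence $\rho u\rightharpoonup\bar\rho\bar u$, where $\sqrt{\bar\rho}\bar u$ is the weak limit of $\sqrt\rho u$ on $\{\bar\rho>0\}$. The remaining terms in \eqref{scaled} vanish, because
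\[
\epsilon^2\iint_Q\big(\rho|u|+\rho|u|^2\big)\leq C\epsilon^2,\qquad \epsilon\nu\iint_Q|V|\leq C\Big(\epsilon\nu E_0\iint_Q\mu\Big)^{1/2}.
\]
This proves \eqref{darcy}. The last inequality follows from \eqref{energy2} by lower semicontinuity.
\end{proof}

\begin{remark}
The initial densities need not converge in the energy norm, and the initial kinetic energy need not tend to zero. Theorems \ref{thm:limit} and \ref{thm:ex} together also give global weak solutions of \eqref{gf} in any dimension, for all $s\geq-1$, if $4\gamma\geq s+3$ or $a=0$. Compare \cite{MMS} for $s\leq0$ and \cite{GS} for $n=1$.
\end{remark}

\section{Relative entropy estimate and large time behavior}\label{sec:time}

In this section $\Omega=\R^n$. Set $\sigma=n(\alpha-1)=n(s+1)/2$ and
\[
B(y)=\Big(\frac{\alpha-1}{2\alpha}\big(r_0^2-|y|^2\big)\Big)_+^{\frac1{\alpha-1}}\quad\text{if }\alpha>1,\qquad B(y)=\frac{M}{(2\pi)^{n/2}}e^{-|y|^2/2}\quad\text{if }\alpha=1,
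\]
where $r_0$ is chosen so that $B$ has mass $M$. Define
\begin{equation}\label{ss}
\rho_*(t,x)=R^{-n}B\Big(\frac xR\Big),\qquad R(t)=\big(2(\sigma+1)(\sigma+2)t\big)^{\frac{1}{2\sigma+4}},\qquad \theta(t)=R^{-\sigma-2}.
\end{equation}
Then $\theta$ is a multiple of $t^{-1/2}$, and
\begin{equation}\label{theta}
-\frac{\theta'}{\theta}=\frac1{2t}=(\sigma+1)(\sigma+2)\theta^2 .
\end{equation}
The drift velocity of $\rho_*$ is $-\theta x$, so its capillary force is $(\sigma+1)\theta^2\rho_*x=(R'/R)\rho_*x$. Hence $\rho_*$ solves \eqref{gf} with $a=0$. For $s=0$ it is the Smyth--Hill solution. The ratio between the internal and the capillary energy of $\rho_*$ is proportional to $aR^{-\omega}$, where
\[
\omega=n(\gamma-1)-2\sigma-2=n(\gamma-s-2)-2 .
\]

\begin{theorem}\label{thm:time}
Assume \eqref{laws} and \eqref{lame}, and let $\omega>0$ or $a=0$. Let $(\rho,u)$ be an entropy weak solution of \eqref{scaled} in $\R^n$, with arbitrary $\epsilon,\nu>0$. Then, for $t\geq1$,
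\begin{equation}\label{rate}
\|\rho(t)-\rho_*(t)\|_{L^1}\leq\frac{C\sqrt{G(t)}}{R(t)},\qquad G(t)=1+\int_1^t\big(R^{-\sigma}+aR^{2-\omega}\big)\frac{d\tau}{\tau},
\end{equation}
and $E(t)\leq CR(t)^{-2\sigma-2}$ a.e. The constant depends only on $n,s,\gamma,a,c_0,M$ and on upper bounds for $E_0$, $\Theta_0$ and $\Lambda$.

If $s>-1$, and $\omega>2$ or $a=0$, then $G$ is bounded and
\begin{equation}\label{sharp}
\|\rho(t)-\rho_*(t)\|_{L^1}\leq Ct^{-\frac{1}{n(s+1)+4}}.
\end{equation}
In this case the reverse inequality, with a positive constant, holds for large $t$ whenever
\[
x_\infty:=\int\rho_0(x+\epsilon^2u_0)\,dx\neq0 .
\]
\end{theorem}

For quantum fluids with $\omega>2$ or $a=0$, estimate \eqref{rate} gives convergence to the Gaussian at the rate $t^{-1/4}(\log t)^{1/2}$. For $a>0$ and $0<\omega<2$ it gives the rate $R^{-\omega/2}$.

To prove the theorem, let $U(\rho)=\rho^\alpha/(\alpha-1)$ if $\alpha>1$, and $U(\rho)=\rho\log\rho$ if $\alpha=1$. Set $\cU(\rho)=\int U(\rho)dx$ and $\zeta=v+\theta x$, and define
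\[
\cH=\cU(\rho)-\cU(\rho_*)+\theta\big(\Theta(\rho)-\Theta(\rho_*)\big),\qquad \cI=\int\rho|\zeta|^2dx,\qquad \cJ=\cI-2\theta\cH .
\]
With $U(\rho|\rho_*)=U(\rho)-U(\rho_*)-U'(\rho_*)(\rho-\rho_*)$ we have
\begin{equation}\label{bregman}
\cH=\int U(\rho|\rho_*)dx+\frac\theta2\int\rho\big(|x|^2-r_0^2R^2\big)_+dx,
\end{equation}
where the last term is absent if $\alpha=1$. In particular $\rho_*$ minimizes $\cU+\theta\Theta$ among densities of mass $M$.

We use two known consequences of the displacement convexity of $\cU$. They concern densities with finite second moment which have a drift velocity. The first is the entropy--entropy production inequality \cite{AGS,DD,Otto},
\begin{equation}\label{lsi}
\cJ\geq0,
\end{equation}
which for $\alpha=1$ is the logarithmic Sobolev inequality. The second is the chain rule \cite[Theorem 8.3.1, Sections 10.1.2 and 10.4.3]{AGS}. If $\partial_t\rho+\dive(\rho u)=0$, with $\sqrt\rho u\in L^2_{t,x}$ and $\sqrt\rho v\in L^\infty_tL^2_x$, then $\cU(\rho)$ is locally absolutely continuous and its derivative is $\int\rho u\cdot v\,dx$. Since $\rho_*$ is a minimizer, this gives
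\begin{equation}\label{Hprime}
\cH'=\int\rho u\cdot\zeta\,dx+\theta'\big(\Theta(\rho)-\Theta(\rho_*)\big).
\end{equation}

\begin{lemma}\label{lem:ck}
We have $\|\rho-\rho_*\|_{L^1}^2\leq CR^\sigma\cH$ and $\Theta(\rho)\leq C(R^2+\cH/\theta)$.
\end{lemma}

\begin{proof}
Where $\rho<\rho_*$, Taylor's formula gives $U(\rho|\rho_*)\geq c\rho_*^{\alpha-2}(\rho_*-\rho)^2$. Hence
\[
\|\rho-\rho_*\|_{L^1}^2=4\Big(\int(\rho_*-\rho)_+dx\Big)^2\leq C\cH\int_{\rho_*>0}\rho_*^{2-\alpha}dx=CR^\sigma\cH\int_{B>0}B^{2-\alpha}dy .
\]
The last integral is finite; for $\alpha>1$ this is because $(2-\alpha)/(\alpha-1)>-1$.

Next, let $\tilde\rho$ be the minimizer of $\cU+\frac\theta2\Theta$, which is a fixed dilation of $\rho_*$. By the minimality of $\tilde\rho$ and of $\rho_*$,
\[
\cH\geq\cU(\rho)+\theta\Theta(\rho)-\cU(\tilde\rho)-\theta\Theta(\tilde\rho)\geq\frac\theta2\big(\Theta(\rho)-\Theta(\tilde\rho)\big).
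\]
Since $\Theta(\tilde\rho)=CR^2$, the second inequality follows.
\end{proof}

We come to the relative entropy inequality. Its errors are measured by
\[
N(t)=\sE(t)+\frac{\Theta(\rho(t))}{t}.
\]

\begin{lemma}\label{lem:rel}
There is a function $Y$ with $|Y-\cH|\leq CN$ such that, in $\mathcal D'(1,\infty)$,
\begin{equation}\label{rel}
Y'+\frac{\cH}{2t}+(\sigma+1)\theta\cJ+\theta\int p\,dx\leq\frac Ct\big(N+a\theta R^{2-\omega}\big).
\end{equation}
\end{lemma}

\begin{proof}
All the fluxes in the momentum equation are integrable, and so is $\rho u\cdot x$. We may therefore test it with $x$, after a cutoff:
\[
\epsilon^2\frac d{dt}\int\rho u\cdot x\,dx+\int\big((S+\epsilon\nu V):\I+\rho u\cdot x\big)dx=\int\big(\epsilon^2\rho|u|^2+np\big)dx .
\]
We multiply by $\theta$ and add \eqref{entropy}. Since $\nabla\zeta=\nabla v+\theta\I$, we find
\begin{multline}\label{sum}
\frac d{dt}\Big(\epsilon^2\int\rho u\cdot\zeta\,dx+C_0\Lambda\sE\Big)+\int\big((S+\epsilon\nu V):\nabla\zeta+\rho u\cdot\zeta\big)dx+\cP\\
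\leq\epsilon^2\theta'\int\rho u\cdot x\,dx+\theta\int\big(\epsilon^2\rho|u|^2+np\big)dx .
\end{multline}

\emph{Capillarity and friction.} We have
\[
S=\mu\nabla\zeta+(\alpha-1)\mu\dive\zeta\,\I-(\sigma+1)\theta\mu\,\I .
\]
By \eqref{product}, $\int\mu\dive\zeta\,dx=-\int\rho v\cdot\zeta\,dx$. Hence
\begin{equation}\label{cap}
\int S:\nabla\zeta\,dx\geq\int\mu|\nabla\zeta|^2dx+(\sigma+1)\theta\cI-(\sigma+1)\theta^2\int\rho x\cdot\zeta\,dx .
\end{equation}
The last integral equals $2\theta\Theta(\rho)-n\int\mu\,dx$, and this quantity vanishes for $\rho_*$. Thus
\[
\int\rho x\cdot\zeta\,dx=2\theta\big(\Theta(\rho)-\Theta(\rho_*)\big)-\sigma\big(\cU(\rho)-\cU(\rho_*)\big),
\]
also when $\alpha=1$. By \eqref{Hprime} and \eqref{theta},
\[
\int\rho u\cdot\zeta\,dx-(\sigma+1)\theta^2\int\rho x\cdot\zeta\,dx=\cH'+\sigma(\sigma+1)\theta^2\cH .
\]
Inserting $\cI=\cJ+2\theta\cH$ in \eqref{cap} and using \eqref{theta} again, we obtain
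\begin{equation}\label{main}
\int\big(S:\nabla\zeta+\rho u\cdot\zeta\big)dx\geq\cH'+\frac{\cH}{2t}+(\sigma+1)\theta\cJ+\int\mu|\nabla\zeta|^2dx .
\end{equation}

\emph{Viscosity and inertia.} By \eqref{coer} and \eqref{energy}, for $t\geq1$,
\[
\epsilon\nu\int|V:\nabla\zeta|dx+\theta\epsilon^2\int\rho|u|^2dx\leq\int\mu|\nabla\zeta|^2dx-C\sE'.
\]
We also have $\cI\leq4\sE+4\theta^2\Theta(\rho)\leq CN$. Therefore
\[
\epsilon^2\Big|\int\rho u\cdot\zeta\,dx\Big|\leq CN,\qquad \epsilon^2\Big|\theta'\int\rho u\cdot x\,dx\Big|\leq\frac{C\sqrt{\sE\,\Theta(\rho)}}{t^{3/2}}\leq\frac{CN}{t}.
\]

\emph{Pressure.} Let $a>0$. Then $\cP$ is a positive multiple of $\int|\nabla\rho^{(\gamma+\alpha-1)/2}|^2dx$. As the mass is fixed, the Gagliardo--Nirenberg inequality gives
\[
\int\rho^\gamma dx\leq C\cP^{\vartheta},\qquad \vartheta=\frac{n(\gamma-1)}{n(\gamma-1)+\sigma+2}.
\]
By Young's inequality,
\[
(n+1)\theta\int p\,dx\leq\cP+Ca\theta R^{-n(\gamma-1)}\leq\cP+\frac{Ca\theta R^{2-\omega}}{t}.
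\]

We insert these bounds and \eqref{main} in \eqref{sum}. This gives \eqref{rel} with $Y=\cH+\epsilon^2\int\rho u\cdot\zeta\,dx+C_1\sE$, for a suitable constant $C_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}]
By \eqref{moment}, $N$ is bounded on $[1,\infty)$. By \eqref{lsi}, $\cH\leq\cI/(2\theta)\leq C\sqrt tN$, so $Y$ is bounded near $t=1$. We multiply \eqref{rel} by $\sqrt t$, replace $\cH$ by $Y$ at the cost of $CN$, and integrate. For a.e.\ $t\geq1$ we obtain
\begin{equation}\label{HZ}
\sqrt t\,\cH(t)+\int_1^t\Big(\cJ+\int p\,dx\Big)d\tau\leq CZ(t),
\end{equation}
where
\begin{equation}\label{Z}
Z(t)=1+\sqrt tN(t)+\int_1^t\Big(\frac{N}{\sqrt\tau}+\frac{aR^{2-\omega}}{\tau}\Big)d\tau .
\end{equation}

We now bound $N$ in terms of $Z$. Lemma \ref{lem:ck} and \eqref{HZ} give $\Theta(\rho)\leq C(R^2+Z)$. Consequently
\[
\int\rho|v|^2dx\leq2\cJ+4\theta\cH+4\theta^2\Theta(\rho)\leq2\cJ+\frac{C(R^2+Z)}{t}.
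\]
By \eqref{energy}, $\int_0^\infty(\sE-\cE(\rho))dt\leq\epsilon^2E_0/2$. Since $\sE$ is nonincreasing, $t\sE(t)\leq E_0+\int_1^t\sE\,d\tau$. Using $h=p/(\gamma-1)$ and \eqref{HZ} once more, we conclude that
\begin{equation}\label{NZ}
tN(t)\leq C\Big(R^2+Z(t)+\int_1^t\frac{Z}{\tau}d\tau\Big).
\end{equation}

The function $R^2$ is a multiple of $t^b$, with $b=1/(\sigma+2)\in(0,1/2]$. By the assumption on $\omega$, the pressure term in \eqref{Z} contributes at most $Ct^b$. Using \eqref{Z} and \eqref{NZ} alternately, we get
\[
N\leq C\ \Longrightarrow\ Z\leq C\sqrt t\ \Longrightarrow\ N\leq\frac{C}{\sqrt t}\ \Longrightarrow\ Z\leq Ct^b\ \Longrightarrow\ N\leq Ct^{b-1}.
\]
The last bound reads $N\leq CR^{-2\sigma-2}$, which contains the decay of the energy. It also gives $\sqrt tN\leq CR^{-\sigma}$, hence $Z\leq CG$. By \eqref{HZ},
\begin{equation}\label{Hfinal}
\cH\leq C\theta G=CR^{-\sigma-2}G .
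\end{equation}
Lemma \ref{lem:ck} now yields \eqref{rate}, for all $t\geq1$ by continuity. Estimate \eqref{sharp} is a particular case.

It remains to prove the lower bound. Testing \eqref{scaled} with $x$ and with constants, we see that $\int\rho(x+\epsilon^2u)dx$ is conserved and that $\int\rho u\,dx$ decays exponentially. Hence $\int x\rho\,dx\to x_\infty$. If $\alpha>1$ and $G$ is bounded, \eqref{bregman} and \eqref{Hfinal} give $\int_{|x|>2r_0R}|x|^2\rho\,dx\leq C$. Since $\rho_*$ is even and supported in $\{|x|\leq r_0R\}$,
\[
\Big|\int x\rho\,dx\Big|\leq2r_0R\,\|\rho-\rho_*\|_{L^1}+\frac CR .
\]
Therefore $\liminf_{t\to\infty}R\|\rho-\rho_*\|_{L^1}\geq|x_\infty|/(2r_0)$.
\end{proof}

\begin{corollary}\label{cor:unif}
In Theorem \ref{thm:limit}, let $\Omega=\R^n$, and let $\omega>0$ or $a=0$. Then $\bar\rho$ satisfies \eqref{rate} and, along the same subsequence,
\[
\sup_{t\geq0}\|\rho_\epsilon(t)-\bar\rho(t)\|_{L^1}\to0 .
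\]
\end{corollary}

\begin{proof}
The constant in \eqref{rate} does not depend on $\epsilon$, so the estimate passes to $\bar\rho$. Since $\sqrt G/R\to0$, the supremum over $t\geq T$ is uniformly small for large $T$. On $[0,T]$ we apply Theorem \ref{thm:limit}.
\end{proof}

\section{Existence of entropy weak solutions}\label{sec:ex}

\begin{theorem}\label{thm:ex}
Let $\Omega=\T^n$ or $\R^n$, and let $\epsilon,\nu>0$. Assume \eqref{laws} and \eqref{lame}, and let $4\gamma\geq s+3$ or $a=0$. Then \eqref{scaled} has an entropy weak solution for every initial datum.
\end{theorem}

We begin with a chain rule, in which vacuum is allowed. We denote by $L^q_\rho$ the Lebesgue space for the measure $\rho\,dxdt$ on the product of $(0,T)$ and a torus.

\begin{lemma}\label{lem:chain}
Let $\rho\geq0$ have positive mass. Let $z$, with values in $\R^m$, satisfy
\begin{gather*}
\partial_t\rho+\dive(\rho w)=0,\qquad \partial_t(\rho z)+\dive(\rho z\otimes w)=\dive(\rho\Sigma)+\rho f,\\
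\nabla\rho=\rho\ell,\qquad \nabla(\rho z)=\rho(\Gamma+z\otimes\ell),
\end{gather*}
where $z,w,\ell\in L^4_\rho$, $\Sigma,\Gamma\in L^2_\rho$ and $f\in L^{4/3}_\rho$. Let $F\in C^2(\R^m)$ have bounded second derivatives. Then, with summation over repeated indices,
\[
\partial_t(\rho F(z))+\dive(\rho F(z)w)=\partial_j\big(\rho F_{z_i}\Sigma_{ij}\big)-\rho F_{z_iz_l}\Sigma_{ij}\Gamma_{lj}+\rho F_{z_i}f_i .
\]
\end{lemma}

\begin{proof}
Let the subscript $\tau$ denote convolution in $x$ with the heat kernel, so that $\rho_\tau>0$. Set $\tilde g=(\rho g)_\tau/\rho_\tau$. Jensen's inequality gives $\rho_\tau|\tilde g|^q\leq(\rho|g|^q)_\tau$. By generalized dominated convergence,
\begin{equation}\label{favre}
\rho_\tau^{1/q}\tilde g\to\rho^{1/q}g\quad\text{in }L^q\text{ as }\tau\to0,\qquad\text{for }g\in L^q_\rho .
\end{equation}
The functions $\rho_\tau,\tilde z,\tilde w,\tilde f$ are smooth in $x$. They satisfy the first two equations, with $\Sigma$ replaced by
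\[
\Sigma^\tau=\tilde\Sigma-\big(\widetilde{z\otimes w}-\tilde z\otimes\tilde w\big),\qquad\text{while}\qquad \nabla\tilde z=\tilde\Gamma+\big(\widetilde{z\otimes\ell}-\tilde z\otimes\tilde\ell\,\big).
\]
For them the conclusion, with $\Sigma^\tau$ and $\nabla\tilde z$ in place of $\Sigma$ and $\Gamma$, is the classical chain rule. By \eqref{favre} with $q=2$ and $q=4$, both brackets tend to zero in $L^2$ after multiplication by $\sqrt{\rho_\tau}$. The function $F$ grows at most quadratically, its gradient at most linearly, and $\tilde z\to z$ a.e.\ on $\{\rho>0\}$. Hence \eqref{favre} and H\"older's inequality allow us to pass to the limit in every term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
\emph{Step 1: a regularized system.} Fix a torus, $\kappa\in(0,1]$, and smooth data with $\rho_0>0$. Set $\delta=\kappa^\alpha$. In Steps 1 and 2, $\mu$ and $p$ stand for the laws \eqref{reg}. The Lam\'e coefficients are multiplied by $\mu^\kappa(\rho)/\rho^\alpha$, so that \eqref{coer} holds uniformly in $\kappa$. For fixed $\kappa$, the functions $\mu/\rho$ and $\mu'$ are bounded above and below, and $p'$ is bounded. Consider
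\begin{equation}\label{approx}
\left\{\begin{aligned}
&\partial_t\rho+\dive(\rho w)=0,\qquad w=u-\delta v,\\
&\epsilon^2\big(\partial_t(\rho u)+\dive(\rho u\otimes w)\big)+\nabla p+\rho u+\delta\rho|u|^2u=\dive(S+\epsilon\nu V).
\end{aligned}\right.
\end{equation}
The first equation is the uniformly parabolic equation $\partial_t\rho+\dive(\rho u)=\delta\Delta\mu(\rho)$.

We use the Faedo--Galerkin method as in \cite[Chapter 7]{Feireisl}. Let $u$ be a trigonometric polynomial of degree at most $j$, depending continuously on time. The parabolic equation then has a classical positive solution. We project the second equation on these polynomials, and Schauder's theorem gives a local solution. By \eqref{poten},
\begin{equation}\label{galerkin}
E'+\int\big(\rho|u|^2+\epsilon\nu V:\nabla u+\delta\rho|u|^4+\delta S:\nabla v\big)dx+\delta\cP=0 .
\end{equation}
The densities thus stay in a compact subset of $L^1$ and have mass $M$. A nonzero trigonometric polynomial is nonzero a.e., so $\int\rho|u|^2dx\geq c_j\|u\|^2_{L^2}$. Hence the solution is global.

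By \eqref{galerkin} and Lemma \ref{lem:bernis}, the bounds \eqref{bounds} hold uniformly in $j$, and $u,v$ are bounded in $L^4_\rho$. Consequently $u\otimes\nabla\sqrt\rho$ is bounded in $L^2$. Korn's inequality for $\sqrt\rho u$ then bounds $\sqrt\rho\nabla u$ in $L^2$.

For $m$ large, the time derivative of the projection of $\rho u$ is bounded in $L^1_tH^{-m}_x$. The projection error tends to zero in $L^\infty_tH^{-m}_x$. By the Aubin--Lions--Simon lemma, part (ii) of Lemma \ref{lem:comp} applies to $u$. The terms which are quadratic or cubic in $(u,v)$ converge in $L^1$, by the bound in $L^4_\rho$ and Vitali's theorem. The stresses converge by part (iii).

We obtain a global weak solution of \eqref{approx} and \eqref{veq}. It satisfies $u,v\in L^4_\rho$ and $\nabla u,\nabla v\in L^2_\rho$, and $\nabla v$ is symmetric. Since the energies converge in $L^1(0,T)$, we also have
\begin{equation}\label{enk}
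E\leq E_0,\qquad E'+\int\big(\rho|u|^2+\epsilon\nu V:\nabla u+\delta\rho|u|^4\big)dx\leq0\quad\text{in }\mathcal D'(0,\infty).
\end{equation}

\emph{Step 2: the entropy inequality.} Lemma \ref{lem:chain} applies to $z=(u,v)$, with $\ell=v/\mu'$ and $\Gamma=\nabla z$. Indeed, its last hypothesis follows from \eqref{grad} with $\chi=\rho\phi$. We take $F=u\cdot v$, include $\nabla p$ in the force, and integrate in $x$. This gives \eqref{formal}, with the additional term
\[
\mathsf r=-\epsilon^2\delta\int S:Du\,dx-\delta\int\rho|u|^2u\cdot v\,dx
\]
on the right hand side. Let
\[
\mathsf Q=(S+\epsilon\nu V):\nabla v+\epsilon^2\nu^2\frac{|V|^2}{\mu}\geq\frac12\mu|\nabla v|^2 .
\]
We add $C_0\Lambda$ times the second inequality in \eqref{enk}. By \eqref{coer}, if $C_0=C_0(n,\alpha,c_0)$ is large enough,
\begin{equation}\label{entk}
\frac{d}{dt}\Big(\epsilon^2\int\rho u\cdot v\,dx+C_0\Lambda E\Big)+\int\big(\mathsf Q+\epsilon^2\mu|\nabla u|^2+\rho u\cdot v\big)dx+\cP\leq\mathsf r .
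\end{equation}
Set $\mathsf D=\int_0^T\!\int\mu|\nabla v|^2$, which is finite. Since $\delta\mu/\rho\leq C\kappa$, Lemma \ref{lem:bernis} gives $\delta\int_0^T\!\int\rho|v|^4\leq C\kappa\mathsf D$. By \eqref{enk} and H\"older's inequality,
\[
\int_0^T|\mathsf r|\,dt\leq C\kappa\mathsf D^{1/2}+C(\kappa\mathsf D)^{1/4}.
\]
From now on constants may depend on $\epsilon,\nu,T$ and on bounds for $E_0$ and $\Theta_0$, but not on $\kappa$ or on the size of the torus. Integrating \eqref{entk}, we bound $\mathsf D$, $\int_0^T\cP dt$ and $\int_0^T\!\int\mu|\nabla u|^2$. The second moment is bounded as in \eqref{moment}. Thus \eqref{bounds} holds uniformly, and $\mathsf r\to0$ in $L^1(0,T)$ as $\kappa\to0$.

\emph{Step 3: removal of the regularization.} Let now $(\rho_0,u_0)$ be a general datum. We truncate $\rho_0^{\alpha-1/2}$ from above, cut it off in space if $\Omega=\R^n$, mollify it, add a small constant and normalize the mass. This gives smooth positive densities $\rho_{0,j}$ on $\Omega_j=\T^n$, or on tori of side $L_j\to\infty$. They converge to $\rho_0$ in $L^1$, with convergent potential energies and bounded second moments. We choose smooth $u_{0,j}$ with $\sqrt{\rho_{0,j}}u_{0,j}\to\sqrt{\rho_0}u_0$ in $L^2$. Finally we choose $\kappa_j\to0$ so fast that the regularized initial energies tend to $E_0$.

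Let $(\rho_j,u_j)$ be the solutions from Step 1. By \eqref{approx} and Step 2, $\partial_t(\rho_ju_j)$ is bounded in $L^{4/3}(0,T;H^{-m}_{loc})$. Hence, for $m$ large, $\rho_ju_j$ is precompact in $C([0,T];H^{-m}_{loc})$. Lemma \ref{lem:comp} applies to $u_j$ and $v_j$, for every $T$. The limit $(\rho,u)$ satisfies (a) of Definition \ref{def:sol} and attains the initial data. It solves the continuity equation, because $\rho_jw_j\to\rho u$ in $L^1(Q)$.

By Helly's theorem the energies converge to a nonincreasing function $\sE\leq E_0$, and $E\leq\sE$ by Fatou's lemma. By Lemma \ref{lem:comp}, the potential energies converge to $\cE(\rho)$ in $L^1(0,T)$. Also $\int\rho_ju_j\cdot v_j\,dx\to\int\rho u\cdot v\,dx$ in $\mathcal D'(0,\infty)$.

The integrands $V:\nabla u$ and $\mathsf Q$ are nonnegative quadratic forms in $(\sqrt{\mu_j}\nabla u_j,\sqrt{\mu_j}\nabla v_j)$. Their coefficients are bounded and converge a.e.\ on $\{\rho>0\}$. Their integrals are therefore lower semicontinuous, and so is $\cP$ by Fatou's lemma. In \eqref{enk} we write $\int\rho|u|^2dx=2\epsilon^{-2}(E-\cE)$. Then \eqref{enk} and \eqref{entk} yield \eqref{energy} and \eqref{entropy} in the limit.

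\emph{Step 4: the momentum equation.} The term $\rho_ju_j\otimes u_j$ may concentrate, so we truncate the velocity as in \cite{LV}. Let $\psi\in C_c^\infty(\R^n;\R^n)$ be the identity on the unit ball, and set $\psi_L(u)=L\psi(u/L)$. With $g_j$ as in the proof of Lemma \ref{lem:comp}, define
\[
W_j=S_j+\epsilon\nu V_j-(p_j-g_j)\I,\qquad f_j=\nabla g_j+\rho_ju_j+\delta_j\rho_j|u_j|^2u_j .
\]
The assumption $4\gamma\geq s+3$ means $2\gamma\geq\alpha$. It implies $(p_j-g_j)^2\leq C\mu_j$, which is trivial if $a=0$. Hence $\iint|W_j||\nabla u_j|\leq C$. Since $|\psi_L''|\leq C/L$, Lemma \ref{lem:chain} gives
\begin{equation}\label{renorm}
\epsilon^2\Big(\partial_t\big(\rho_j\psi_L(u_j)\big)+\dive\big(\psi_L(u_j)\otimes\rho_jw_j\big)\Big)-\dive\big(\psi_L'(u_j)W_j\big)+\psi_L'(u_j)f_j=e_{j,L},
\end{equation}
where $\|e_{j,L}\|_{L^1(Q)}\leq C/L$.

Let $j\to\infty$ with $L$ fixed. The factors $\psi_L(u_j)$ and $\psi_L'(u_j)$ are bounded and converge a.e.\ on $\{\rho>0\}$. The first three terms then converge by Lemma \ref{lem:comp}. By \eqref{gradg}, $\nabla g_j$ is equi-integrable and tends to zero in $L^1(\{\rho=0\})$. Hence $\psi_L'(u_j)\nabla g_j\rightharpoonup\psi_L'(u)\nabla g$, where $g=(p(\rho)-p(2M))_+$. Finally, $\delta_j\iint\rho_j|u_j|^3\leq C\delta_j^{1/4}$ by \eqref{enk}.

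Thus $(\rho,u)$ satisfies \eqref{renorm} with $w=u$ and $\delta=0$, and with a measure of mass at most $C/L$ on the right hand side. We let $L\to\infty$. Since $|\psi_L(u)|\leq C|u|$ and $|\psi_L'|\leq C$, dominated convergence gives the momentum equation in \eqref{scaled}.
\end{proof}

\begin{remark}
The viscosity does not appear in \eqref{gf} or in \eqref{ss}. Its role is to control the right hand side of \eqref{formal}, which requires the lower bounds in \eqref{lame} and a bound on $\epsilon/\nu$. The upper bound in \eqref{lame} allows the capillary dissipation to absorb the viscous stress. It fails near vacuum for constant Lam\'e coefficients, and our argument gives no information in that case.
\end{remark}

\end{document}
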